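\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
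\def\p{\mathfrak{p}}
\def\Dc{\mathcal{D}}
\def\Lc{\mathcal{L}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\Xc{\mathcal{X}}
\def\Yc{\mathcal{Y}}

\begin{document}

\title{Degenerations of projective four-space with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeVleming and Stapleton asked which log terminal degenerations of $\P^n$,
other than cones, have isolated singularities. We show that for $n=4$ there
is none whose log discrepancies are all at least $1/4$, the value attained by
the cone over a quartic threefold. More generally, under the same bound, a
degeneration of $\P^4$ whose class group is generated by the limit of the
hyperplane class is a weighted complete intersection. The main tool is a
description of the first relations in a factorial graded ring with the Hilbert
series of a polynomial ring. As a consequence, Mori's question on smooth limits
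of hypersurfaces of prime degree has a positive answer for threefolds that are
Cartier divisors in such a degeneration. The range of log discrepancies below
$1/4$ is left open.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work over $\C$. Let $(C,0)$ be a smooth pointed curve, $\O$ its local ring
at $0$, $\pi$ a uniformizer and $K=\Frac\O$. Let $\Yc\to C$ be a flat
projective morphism whose fibers over $C\setminus\{0\}$ are isomorphic to
$\P^n$ and whose fiber $Y$ over $0$ is normal. We call $Y$ a
\emph{degeneration of $\P^n$}. The hyperplane class specializes to an ample
$\Q$-Cartier Weil divisor class $L$ on $Y$, and $K_Y\sim-(n+1)L$ (see
Section~\ref{sec:ring}).
\begin{itemize}
\item We call $Y$ \emph{primitive} if $\Cl(Y)=\Z L$.
\item For $0<\varepsilon<1$, we call $Y$ \emph{$\varepsilon$-lc} if every
  divisor over $Y$ has log discrepancy at least $\varepsilon$. Thus $Y$ is log
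  terminal if and only if it is $\varepsilon$-lc for some $\varepsilon$.
\end{itemize}

\begin{example}\label{ex:cones}
Let $f$ be a smooth form of degree $m\in\{2,3,4\}$ in $x_0,\dots,x_4$. The
equation $\pi z=f$ in $\P(1^5,m)$ degenerates $\P^4$ to the cone over the
threefold $f=0$, polarized by $\O(m)$. Next, let $q$ and $g$ be forms of
degrees $2$ and $4$ such that the \emph{double quadric} $q=y^2-g=0$ is smooth.
The equations
\[
\pi y=q,\qquad \pi z=y^2-g
\]
in $\P(1^5,2,4)$ degenerate $\P^4$ to the cone over this threefold, polarized
by $\O(m)$ with $m=4$. In each case, blowing up the vertex gives a log
resolution, and the exceptional divisor has log discrepancy $5/m-1$. So these
cones are all $\frac14$-lc.
\end{example}

The second family comes from a construction of Mori \cite{Mor75}. It shows that
hypersurfaces of composite degree have smooth limits which are not
hypersurfaces. Mori asked whether this can happen in prime degree and dimension
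at least $3$. It cannot in degrees $2$, $3$ and $5$, nor for septic threefolds;
see \cite{OS20} and the references there. A smooth ample Cartier divisor in a
degeneration of $\P^n$ is a natural candidate for a counterexample, but cones
never provide one. This led DeVleming and Stapleton to the following question.

\begin{question}[{\cite[Introduction]{DS22}}]\label{q:DS}
Which log terminal degenerations of $\P^n$, other than cones, have isolated
singularities?
\end{question}

For $n=2$ there are infinitely many, indexed by Markov numbers
\cite{Man91,HP10}, and they give non-planar limits of plane curves of prime
degree \cite{DS22}. For $n=3$, Horikawa's limits of quintic surfaces
\cite{Hor75} lie in such a degeneration \cite[Ex.~5.2]{DeV22}. Degenerations of
$\P^n$ are studied from other points of view in \cite{DeV22,HP24,DLT26}. The
first dimension that matters for Mori's question is $n=4$. Our main result
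answers Question~\ref{q:DS} there, for all singularities whose log
discrepancies are no smaller than those occurring in Example~\ref{ex:cones}.

\begin{theorem}\label{th:main}
Let $Y$ be a log terminal degeneration of $\P^4$ with isolated singularities,
and let $\varphi\colon Y\dashrightarrow\P^4$ be the map given by $|L|$. The
following conditions are equivalent.
\begin{enum\
erate}
```

The block above broke off at a typesetting error. The complete paper follows.

```latex
\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
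\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\Dc{\mathcal{D}}
\def\Lc{\mathcal{L}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\Xc{\mathcal{X}}
\def\Yc{\mathcal{Y}}

\begin{document}

\title{Degenerations of projective four-space with isolated singularities}

\begin{abstract}
DeVleming and Stapleton asked which log terminal degenerations of $\P^n$,
other than cones, have isolated singularities. We show that for $n=4$ there
is none whose log discrepancies are all at least $1/4$, the value attained by
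the cone over a quartic threefold. More generally, under the same bound, a
degeneration of $\P^4$ whose class group is generated by the limit of the
hyperplane class is a weighted complete intersection. The main tool is a
description of the first relations in a factorial graded ring with the Hilbert
series of a polynomial ring. As a consequence, Mori's question on smooth limits
of hypersurfaces of prime degree has a positive answer for threefolds that are
Cartier divisors in such a degeneration. The range of log discrepancies below
$1/4$ is left open.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work over $\C$. Let $(C,0)$ be a smooth pointed curve, $\O$ its local ring
at $0$, $\pi$ a uniformizer and $K=\Frac\O$. Let $\Yc\to C$ be a flat
projective morphism whose fibers over $C\setminus\{0\}$ are isomorphic to
$\P^n$ and whose fiber $Y$ over $0$ is normal. We call $Y$ a
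\emph{degeneration of $\P^n$}. The hyperplane class specializes to an ample
$\Q$-Cartier Weil divisor class $L$ on $Y$, and $K_Y\sim-(n+1)L$ (see
Section~\ref{sec:ring}).
\begin{itemize}
\item We call $Y$ \emph{primitive} if $\Cl(Y)=\Z L$.
\item For $0<\varepsilon<1$, we call $Y$ \emph{$\varepsilon$-lc} if every
  divisor over $Y$ has log discrepancy at least $\varepsilon$. Thus $Y$ is log
  terminal if and only if it is $\varepsilon$-lc for some $\varepsilon$.
\end{itemize}

\begin{example}\label{ex:cones}
Let $f$ be a smooth form of degree $m\in\{2,3,4\}$ in $x_0,\dots,x_4$. The
equation $\pi z=f$ in $\P(1^5,m)$ degenerates $\P^4$ to the cone over the
threefold $f=0$, polarized by $\O(m)$. Next, let $q$ and $g$ be forms of
degrees $2$ and $4$ such that the \emph{double quadric} $q=y^2-g=0$ is smooth.
The equations
\[
\pi y=q,\qquad \pi z=y^2-g
\]
in $\P(1^5,2,4)$ degenerate $\P^4$ to the cone over this threefold, polarized
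by $\O(m)$ with $m=4$. In each case, blowing up the vertex gives a log
resolution, and the exceptional divisor has log discrepancy $5/m-1$. So these
cones are all $\frac14$-lc.
\end{example}

The double quadric comes from a construction of Mori \cite{Mor75}, which shows
that hypersurfaces of composite degree have smooth limits that are not
hypersurfaces. Mori asked whether this can happen in prime degree and dimension
at least $3$. It cannot in degrees $2$, $3$ and $5$, nor for septic threefolds;
see \cite{OS20} and the references there. A smooth ample Cartier divisor in a
degeneration of $\P^n$ is a natural candidate for a counterexample, but cones
over hypersurfaces never provide one. This led DeVleming and Stapleton to the
following question.

\begin{question}[{\cite[Introduction]{DS22}}]\label{q:DS}
Which log terminal degenerations of $\P^n$, other than cones, have isolated
singularities?
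\end{question}

For $n=2$ there are infinitely many, described by Markov numbers
\cite{Man91,HP10}, and they give non-planar limits of plane curves of prime
degree \cite{DS22}. For $n=3$, Horikawa's limits of quintic surfaces
\cite{Hor75} lie in such a degeneration \cite[Ex.~5.2]{DeV22}. Degenerations of
$\P^n$ are studied from other points of view in \cite{DeV22,HP24,DLT26}. The
first dimension that matters for Mori's question is $n=4$. Our main result
answers Question~\ref{q:DS} there, for all singularities whose log
discrepancies are no smaller than those occurring in Example~\ref{ex:cones}.

\begin{theorem}\label{th:main}
Let $Y$ be a log terminal degeneration of $\P^4$ with isolated singularities,
and let $\varphi\colon Y\dashrightarrow\P^4$ be the map given by $|L|$. The
following conditions are equivalent.
\begin{itemize}
\item[\textup{(a)}] $Y$ is $\P^4$, or the cone of Example~\ref{ex:cones} over a
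  smooth quadric, cubic, quartic or double quadric threefold.
\item[\textup{(b)}] $Y$ is $\frac14$-lc.
\item[\textup{(c)}] The image under $\varphi$ of every member of $|L|$ has
  dimension at least $2$.
\end{itemize}
\end{theorem}

In particular, the only singular degeneration of $\P^4$ with isolated canonical
singularities is the cone over the quadric. For Mori's question we obtain a
statement that is valid for all primes.

\begin{corollary}\label{cor:mori}
Let $Y$ be a $\frac14$-lc degeneration of $\P^4$, and let $\Xc\subset\Yc$ be a
relative effective Cartier divisor whose general fiber is a hypersurface of
prime degree $d$. If the special fiber of $\Xc$ is smooth, then it is
isomorphic to a hypersurface of degree $d$ in $\P^4$.
\end{corollary}

For $n\geq4$, a log terminal degeneration with isolated singularities is
primitive (Lemma~\ref{lem:primitive}). This is the point at which the
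dimensions $2$ and $3$ behave differently. We deduce Theorem~\ref{th:main} from
a result on all primitive degenerations. It uses \emph{towers}, which are
weighted complete intersections obtained from a polynomial ring by repeatedly
adding a relation and a variable of the same degree
(Definition~\ref{def:tower}).

\begin{theorem}\label{th:tower}
Let $Y$ be a primitive log terminal degeneration of $\P^4$ and let
$S=\bigoplus_{j\geq0}H^0(Y,jL)$. There exist a tower $T$, whose type is a
subset of $\{2,3,4\}$, and a graded homomorphism $T\to S$ which is bijective in
degrees at most $4$. It is an isomorphism, except possibly when the type
contains both $3$ and $4$ and $Y$ is not $\frac14$-lc.
\end{theorem}

The tower is built by lifting a relation of smallest degree to $\O$, dividing
it by the largest possible power of $\pi$, and taking the quotient as a new
variable. This recovers Mori's families from their generic fibers. Procedures
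of this kind appear in \cite{CL20} for finite limits of hypersurface
embeddings, and in \cite[\S2]{LLLR21} for plane quartics over a discrete
valuation field. Here $\varphi$ is only a rational map, and a priori the next
relations need not form a principal ideal. In Section~\ref{sec:alg} we show
that unique factorization in $S$ forces them to do so, as long as the weights
of the earlier variables are small. The proof plays factoriality against the
unprojection elements of Kustin--Miller \cite{KuM83} and Papadakis--Reid
\cite{PR04}. In Section~\ref{sec:geom} we use log terminality to start the
tower and to bound its degrees.

Our answer to Question~\ref{q:DS} for $n=4$ is not complete. We do not know
whether a log terminal degeneration of $\P^4$ with isolated singularities can
have a divisor of log discrepancy smaller than $1/4$. Remark~\ref{rem:open}
records what our results say about such a variety.

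\section{Factorial rings and towers}\label{sec:alg}

In this section, graded rings are finitely generated, non-negatively graded,
and equal to $\C$ in degree $0$. The degree $j$ part of $R$ is denoted by
$[R]_j$.

\subsection{Some general facts}

\begin{definition}\label{def:tower}
Let $1=m_0<m_1<\dots<m_r$ be integers. A \emph{tower of type
$\{m_1,\dots,m_r\}$} is a graded ring $T_r$ obtained from
$T_0=\C[x_0,\dots,x_n]$, with $\deg x_j=1$, by setting
\[
A_i=T_{i-1}/(f_i),\qquad T_i=A_i[z_i]\qquad(1\leq i\leq r),
\]
where $f_i$ is a homogeneous prime element of $T_{i-1}$ and
$\deg f_i=\deg z_i=m_i$.
\end{definition}

Each $T_i$ is a domain of dimension $n+1$ with Hilbert series
$(1-t)^{-n-1}$. Each $A_i$ is a complete intersection domain of dimension $n$,
with graded canonical module $\omega_{A_i}=A_i(m_i-n-1)$.

We will consider the following condition on a graded domain $A$ of dimension
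$n$.
\begin{itemize}
\item[$(*)$] For every homogeneous prime $\p\subset A$ of height one, $A/\p$
  contains $n-1$ algebraically independent homogeneous elements whose degrees
  add up to at most $n$.
\end{itemize}

\begin{remark}\label{rem:star}
Condition $(*)$ holds if $A$ is generated by elements of degree $1$ and at most
one element of degree $2$. Indeed, a transcendence basis of $A/\p$ can be
chosen among the images of the generators.
\end{remark}

The next lemma bounds the degree of an unprojection element.

\begin{lemma}\label{lem:unproj}
Let $A$ be a graded Gorenstein domain of dimension $n$ with
$\omega_A=A(m-n-1)$, and suppose that $A$ satisfies $(*)$. For every
homogeneous prime $\p$ of height one, there is a homogeneous $y\in\Frac A$ such
that
\[
y\notin A,\qquad y\p\subset A,\qquad \deg y\leq m-1.
\]
\end{lemma}

\begin{proof}
Put $R=A/\p$ and identify $\Hom(\p,A)$ with $\{y\in\Frac A: y\p\subset A\}$.
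There is an exact sequence of graded modules
\[
0\to A\to\Hom(\p,A)\to\Ext^1(R,A)\to0,
\qquad \Ext^1(R,A)=\omega_R(n+1-m).
\]
Let $g_1,\dots,g_{n-1}\in R$ be given by $(*)$. As the characteristic is $0$,
the form $dg_1\wedge\dots\wedge dg_{n-1}$ is a nonzero element of the canonical
module of the normalization of $R$, and this module embeds in $\omega_R$. The
form has degree at most $n$. It therefore gives a nonzero element of
$\Ext^1(R,A)$ of degree at most $m-1$, and we take for $y$ a homogeneous lift.
\end{proof}

\subsection{The next relation}

\begin{proposition}\label{prop:principal}
Let $A$ be as in Lemma~\ref{lem:unproj} and let $T=A[z]$ with $\deg z=m\geq1$.
Let $S$ be a factorial graded ring with the same Hilbert series as $T$. Let
$\theta\colon T\to S$ be a graded homomorphism which is injective on $A$ and
bijective in degrees at most $m$. Suppose that $P=\ker\theta$ is nonzero, and
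let $f\in P$ be a nonzero homogeneous element of smallest degree $e$. Then:
\begin{itemize}
\item[\textup{(a)}] $A$ is normal;
\item[\textup{(b)}] every irreducible homogeneous element of $A$ of degree at
  most $e-m$ is prime;
\item[\textup{(c)}] $P=(f)$.
\end{itemize}
\end{proposition}

\begin{proof}
We regard $A$ as a subring of $S$. Since the Hilbert series agree, $\theta$ is
bijective in all degrees smaller than $e$. The factors of a nonzero homogeneous
element of a graded domain are homogeneous. So, for a nonzero homogeneous
$g\in A$ of degree smaller than $e$, every factorization of $g$ in $S$ lifts to
one in $T$. Comparing degrees in $z$ shows that the factors lie in $A$. Thus
\begin{equation}\label{eq:low}
\text{in degrees smaller than $e$, elements of $A$ factor in $S$ exactly as
they do in $A$.}
\end{equation}
Moreover $[S]_j=[A]_j$ for all $j\leq m-1$. Hence
\begin{equation}\label{eq:y}
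\text{no element $y$ given by Lemma~\ref{lem:unproj} belongs to $S$.}
\end{equation}

(a) The ring $A$ is Cohen--Macaulay. If it is not normal, there is a
homogeneous prime $\p$ of height one such that $A_\p$ is not regular. Let $y$
be given by Lemma~\ref{lem:unproj}. If $y\p\not\subset\p$, then
$y\p A_\p=A_\p$ and $\p A_\p$ is principal, which is excluded. So
$y\p\subset\p$, and $y$ is integral over $A$. As $S$ is normal, this
contradicts \eqref{eq:y}.

(b) Let $p$ be such an element. By \eqref{eq:low} it is irreducible in $S$,
hence prime in $S$. Let $\p$ be any minimal prime of $pA$, and let $y$ be given
by Lemma~\ref{lem:unproj}. Write $y=\alpha/\beta$ with $\alpha,\beta$ coprime
in $S$. By \eqref{eq:y}, $\beta$ is not a unit. Since $y\p\subset S$, the
element $\beta$ divides every element of $\p$, and in particular it divides
$p$. Therefore $\beta S=pS$ and $\p\subset pS$. By \eqref{eq:low}, it follows
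that \emph{every minimal prime of $pA$ agrees with $pA$ in degrees smaller
than $e$}.

Now fix one such $\p$ and its element $y$. The element $py$ lies in $A$ but not
in $pA$, and its degree is at most $(e-m)+(m-1)<e$. So it lies in no minimal
prime of $pA$. As $A/pA$ is Cohen--Macaulay, $py$ is a nonzerodivisor on
$A/pA$. But $py\,\p\subset pA$. Hence $\p=pA$.

(c) Write $f=cz^\delta+\cdots$ with $0\neq c\in A$. We have $\delta\geq1$
because $\theta$ is injective on $A$, so $\deg c\leq e-m$. By (b), $c$ is a
constant times a product of prime elements of $A$, and these remain prime in
$T$. The element $f$ is irreducible in $T$, because $P$ is prime and $e$ is
minimal. In particular no prime factor of $c$ divides $f$.

We claim that $f$ is irreducible in $(\Frac A)[z]$. Otherwise $f/c$ is a
product of two monic polynomials of positive degree. By (a), their coefficients
lie in $A[1/c]$. So $c^kf=gh$ for some $k$ and some $g,h\in T$ of positive
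degree in $z$. Cancelling the prime factors of $c^k$ one at a time gives a
nontrivial factorization of $f$ in $T$, a contradiction.

Since $P\cap A=0$, it follows that $f$ generates $P\cdot(\Frac A)[z]$. For
$g\in P$, division by $f$ then gives $c^kg=fh$ for some $k$ and some $h\in T$.
Each prime factor of $c$ must divide $h$ and can be cancelled. Thus
$g\in(f)$.
\end{proof}

\section{Log terminal degenerations of $\P^4$}\label{sec:geom}

From now on $Y$ is a log terminal degeneration of $\P^n$. We first set up its
section ring and show that its first relation defines a threefold when $n=4$.
We then bound the degrees in a tower in terms of log discrepancies, and prove
the results of the introduction.

\subsection{The section ring}\label{sec:ring}

By Tsen's theorem the generic fiber of $\Yc$ is $\P^n_K$. Unless stated
otherwise, we replace $C$ by $\Spec\O$. The scheme $\Yc$ is normal, and $Y$ is
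a principal prime divisor on it. So $\Cl(\Yc)$ is generated by the closure
$\Lc$ of a hyperplane, and $K_\Yc\sim-(n+1)\Lc$. As $\Yc$ is projective, $\Lc$
is $\Q$-Cartier and ample. The scheme $\Yc$ is regular along the smooth locus
of $Y$, so $L=\Lc|_Y$ is well defined.

By inversion of adjunction $\Yc$ is log terminal \cite[Thm.~5.50]{KM98}. Hence
the sheaves $\O_\Yc(j\Lc)$ are Cohen--Macaulay \cite[Cor.~5.25]{KM98}, and
they restrict to $\O_Y(jL)$. Kawamata--Viehweg vanishing gives $H^i(Y,jL)=0$
for $i>0$ and $j\geq0$. Therefore the graded $\O$-algebra
$\Sc=\bigoplus_{j\geq0}H^0(\Yc,j\Lc)$ satisfies
\[
\Sc\otimes K=K[x_0,\dots,x_n],\qquad
\Sc/\pi\Sc=S=\bigoplus_{j\geq0}H^0(Y,jL),
\]
where $x_0,\dots,x_n$ is an $\O$-basis of $[\Sc]_1$. In particular $S$ has
Hilbert series $(1-t)^{-n-1}$. If $Y$ is primitive, then $S$ is its Cox ring,
and so $S$ is factorial \cite{EKW04}.

\begin{lemma}\label{lem:primitive}
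If $n\geq4$ and $Y$ has isolated singularities, then $Y$ is primitive.
\end{lemma}

\begin{proof}
Let $d$ be large and divisible, and let $X\in|dL|$ be general. Then $X$ is
smooth and lies in the smooth locus of $Y$. Its equation lifts to $\Sc$. Over a
neighborhood of $0$ in $C$, we obtain a smooth projective family with special
fiber $X$, whose other fibers are hypersurfaces of dimension at least $3$. By
the theorems of Lefschetz and Ehresmann, $H^1(X,\Z)=0$ and
$H^2(X,\Z)=\Z\,c_1(L)$. So $\Pic X=\Z L$.

On a normal projective variety of dimension at least $4$, restriction to a
general member of an ample base point free linear system is an isomorphism on
class groups \cite[Thm.~1]{RS06}. Hence $\Cl(Y)=\Z L$.
\end{proof}

In the rest of the paper $n=4$ and $Y$ is primitive.

\begin{lemma}\label{lem:image}
The kernel of $\C[x_0,\dots,x_4]\to S$ has height at most one.
\end{lemma}

\begin{proof}
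Let $Z\subset\P^4$ be the closure of the image of $\varphi$. It is not
contained in a hyperplane, and we must show that $\dim Z\geq3$. As $Y$ is
primitive, every member of $|L|$ is a prime divisor. So $Z$ is not a curve, and
the base locus of $|L|$ has codimension at least $2$.

Suppose that $Z$ is a surface. Let $Z'$ be a resolution of $Z$ and let $H$ be
the pull-back of the hyperplane class. There is a smooth open subset
$U\subset Y$, whose complement has codimension at least $2$, on which $\varphi$
induces a dominant morphism $\psi\colon U\to Z'$ with $\psi^*H=L$. In
particular $h^0(Z',H)\leq5$. The log terminal Fano variety $Y$ is rationally
connected \cite{Zha06}. Hence $Z'$ is rational, and
$H^0(U,\Omega^2_U)=0$ by \cite[Thm.~5.1]{GKKP11}.

Let $\Gamma\subset Z'$ be the pull-back of a general hyperplane. It is a smooth
connected curve, whose genus we denote by $g$. We have $h^0(Z',K_{Z'}+H)=g$.
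Write $\psi^*K_{Z'}=\kappa L$ with $\kappa\in\Z$. If $g\geq2$, then
$h^0(Y,(\kappa+1)L)\geq2$, so $\kappa\geq0$. The injection
$\psi^*\omega_{Z'}\to\Omega^2_U$ then gives a nonzero $2$-form on $U$, which is
impossible. So $g\leq1$.

Since $H^1(Z',\O_{Z'})=0$, we have $h^0(\Gamma,H)\leq4$, and Riemann--Roch on
$\Gamma$ gives $H^2\leq3+g$. Therefore
\[
h^0(Z',2H)\leq h^0(Z',H)+h^0(\Gamma,2H)\leq5+2H^2+1-g\leq12+g\leq13.
\]
The space of quadrics in $\P^4$ has dimension $15$, so $Z$ lies on a pencil of
quadrics, and hence on a singular one. This is a nonzero polynomial
$\ell_1\ell_2-\ell_3\ell_4$, with the $\ell_j$ linear, which vanishes in $S$.
But nonzero elements of $[S]_1$ are irreducible, so this contradicts unique
factorization in $S$.
\end{proof}

\subsection{Models and log discrepancies}

\begin{definition}
Let $T_i$ be a tower of type $\{m_1,\dots,m_i\}$. A \emph{model} with special
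fiber $T_i$ is a finitely generated graded $\O$-subalgebra $\Tc_i\subset\Sc$,
with $\Tc_i\otimes K=\Sc\otimes K$ and $\Tc_i/\pi\Tc_i=T_i$, such that the
induced map $T_i\to S$ is bijective in degrees at most $m_i$ and, if $i\geq1$,
injective on $A_i$. We denote its kernel by $P_i$.
\end{definition}

The ring $\Tc_0=\O[x_0,\dots,x_4]$ is a model. The prime $P_i$ always has
height at most one: for $i=0$ this is Lemma~\ref{lem:image}, and for $i\geq1$
it follows from $P_i\cap A_i=0$. If $P_i=0$, then $T_i\cong S$, as the Hilbert
series agree. If $P_i\neq0$, then $(T_i)_{P_i}$ is a localization of $T_0$ or
of $(\Frac A_i)[z_i]$, so it is a discrete valuation ring.

\begin{lemma}\label{lem:step}
Suppose that $P_i=(f)\neq0$, with $f$ homogeneous. Then $m_{i+1}=\deg f$ is
larger than $m_i$, and there is a model with special fiber
$T_{i+1}=(T_i/(f))[z_{i+1}]$.
\end{lemma}

\begin{proof}
The inequality is clear. Put $m=m_{i+1}$. The inclusion
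$[\Tc_i]_m\subset[\Sc]_m$ is one of lattices of the same rank, and its
reduction has kernel $\C f$. By the theory of elementary divisors, there are
$Z\in[\Sc]_m$ and $s\geq1$ such that $[\Sc]_m=[\Tc_i]_m+\O Z$, and such that
$F=\pi^sZ$ lies in $\Tc_i$ and reduces to $f$. Let
\[
\Tc_{i+1}=\Tc_i[z_{i+1}]/(\pi^sz_{i+1}-F).
\]
Its special fiber is $T_{i+1}$. It has no $\pi$-torsion, because $f$ is a
nonzerodivisor in $T_i[z_{i+1}]$. The map $\Tc_{i+1}\to\Sc$ sending $z_{i+1}$
to $Z$ is an isomorphism over $K$, hence injective. Its reduction is injective
on $T_i/P_i$. It is also surjective, hence bijective, in degrees at most $m$.
\end{proof}

\begin{proposition}\label{prop:disc}
Suppose that $Y$ is $\varepsilon$-lc, and let $\Tc_i$ be a model with
$P_i\neq0$. Then there are $d\geq1$ and a nonzero $\bar G\in[T_i]_d$ such that
\[
\ord_{P_i}\bar G\geq(1+\varepsilon)\,d/5.
\]
\end{proposition}

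\begin{proof}
Choose $d$ such that $d\Lc$ is very ample and $5/d\leq1-\varepsilon$. Choose
$G\in[\Sc]_d$ whose image in $[S]_d$ is general. Put $\Dc=\frac5d\Div G$ and
$D=\Dc|_Y$. Bertini's theorem on a log resolution of $Y$ shows that all log
discrepancies of $(Y,D)$ are at least $\varepsilon$. Multiply $G$ by a power of
$\pi$ so that it lies in $\Tc_i\setminus\pi\Tc_i$, and let $\bar G$ be its
image in $T_i$. We set $\beta=\frac5d\ord_{P_i}\bar G$ and show that
$\beta\geq1+\varepsilon$.

Since $d(K_\Yc+Y+\Dc)\sim0$, there is a rational $d$-canonical form $\Theta$ on
$\Yc$ with divisor $-d(Y+\Dc)$. Its residue $\vartheta$ along $Y$ has divisor
$-dD$. So a divisor $F$ over $Y$ has log discrepancy
\begin{equation}\label{eq:ld}
1+\tfrac1d\ord_F\vartheta\ \geq\ \varepsilon
\end{equation}
with respect to $(Y,D)$.

The center of the valuation $\ord_Y$ on $\Proj\Tc_i$ is the threefold
$B=\Proj(T_i/P_i)$. Let $R$ be the local ring of $\Proj\Tc_i$ at the generic
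point of $B$. As $R/\pi R$ is a discrete valuation ring, $R$ is regular of
dimension $2$. Let $\Dc'$ be the closure in $\Spec R$ of the generic fiber of
$\Dc$. Its intersection number with $\Div\pi$ is $\beta$.

By successively blowing up the centers of $\ord_Y$, we reach after finitely
many steps a regular scheme $W\to\Spec R$ whose last exceptional curve $E$
induces $\ord_Y$ \cite[Lem.~2.45]{KM98}. Since $\ord_Y\pi=1$, each center is a
regular point of the divisor of $\pi$. Therefore $E\cong\P^1_{k}$ for a finite
extension $k$ of $\C(B)$, and $E$ meets the rest of $\Div\pi$ transversally at
a single $k$-rational point, which we call $\infty$.

Away from $\pi=0$, the divisor of $\Theta$ on $W$ is $-d\,\Dc_W$, where $\Dc_W$
is the strict transform of $\Dc'$. The residue $\vartheta$ depends only on
$\Theta$ and $\ord_Y$, so we can compute it on $W$. We get
\[
-\tfrac1d\Div_E\vartheta=c\,[\infty]+\Dc_W|_E
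\]
for some $c\in\Q$. The left-hand side has degree $2$ over $k$, because
$\vartheta$ induces a rational $d$-canonical form on the curve $E/k$. By the
projection formula, $\deg_k\Dc_W|_E\leq\beta$. Hence $c\geq2-\beta$.

The function field of $E$ is $\C(Y)$, and the point $\infty$ defines a divisor
over $Y$. Applying \eqref{eq:ld} to it gives
$\varepsilon\leq1-c\leq\beta-1$.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $\Tc_i$ be a model.
\begin{itemize}
\item[\textup{(a)}] If $P_i=(f)\neq0$, then $\deg f\leq4$.
\item[\textup{(b)}] If $m_i=4$ and $Y$ is $\frac14$-lc, then $P_i=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $P_i\neq0$. Take $\bar G$ as in Proposition~\ref{prop:disc} and
put $N=\ord_{P_i}\bar G$.

(a) As $f$ is prime, $f^N$ divides $\bar G$. So $\deg f\leq d/N<5$.

(b) With $\varepsilon=\frac14$ we have $N\geq d/4$. On the other hand,
$N\leq\deg_{z_i}\bar G\leq d/4$, since $\ord_{P_i}$ is the order of vanishing
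along an irreducible polynomial of $(\Frac A_i)[z_i]$. So these are all
equalities, and $\bar G=\lambda(z_i-\zeta)^N$ with $\lambda\in\C^*$ and
$\zeta\in\Frac A_i$. The coefficient of $z_i^{N-1}$ shows that
$\zeta\in[A_i]_4$. Then $z_i-\zeta$ is a nonzero element of $P_i$ of degree
$m_i$, which contradicts the definition of a model.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:tower}]
We start from $\Tc_0$. Suppose that we have a model $\Tc_i$ whose type is
contained in $\{2,3,4\}$. If $P_i=0$, then $T_i\cong S$ and we are done. So
assume that $P_i\neq0$.

Suppose first that the type does not contain both $3$ and $4$. If $i=0$, then
$P_0$ is principal by Lemma~\ref{lem:image}. If $i\geq1$, then $A_i$ is
generated by the $x_j$ and at most one variable of degree $2$. So $P_i$ is
principal by Remark~\ref{rem:star} and Proposition~\ref{prop:principal}(c). In
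both cases its generator has degree at most $4$ by
Corollary~\ref{cor:bound}(a). Lemma~\ref{lem:step} then gives a model
$\Tc_{i+1}$ whose type is strictly larger and still contained in $\{2,3,4\}$.

After at most three steps, either $P_i=0$ or the type contains both $3$ and
$4$. In the second case $m_i=4$, so $T_i\to S$ is bijective in degrees at most
$4$. If moreover $Y$ is $\frac14$-lc, then $P_i=0$ by
Corollary~\ref{cor:bound}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implication (a)$\Rightarrow$(b) is in Example~\ref{ex:cones}. For the cones
of that example, $\varphi$ is the projection from the vertex followed by a
finite map onto a hypersurface, so (a) implies (c).

Assume now that (b) or (c) holds. By Lemma~\ref{lem:primitive}, $Y$ is
primitive. Let $T_r\to S$ be the map constructed in the proof of
Theorem~\ref{th:tower}. We first show that it is an isomorphism. Under (b) this
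is part of that theorem. Under (c) it suffices to show that the type cannot
contain both $3$ and $4$.

If it does, then $m_{r-1}=3$ and $f_r=\ell z_{r-1}+g$, with
$\ell,g\in A_{r-1}$ of degrees $1$ and $4$. We have $\ell\neq0$ since $A_{r-1}$
injects into $S$. By Proposition~\ref{prop:principal}(b), $\ell$ is prime in
$A_{r-1}$. It does not divide $g$, since $f_r$ is prime. So
$A_{r-1}/(\ell,g)$ has dimension $2$. In $S$ we have $g=-\ell z_{r-1}$, and
thus $\C[x_0,\dots,x_4]\to S/\ell S$ factors through $A_{r-1}/(\ell,g)$. The
member $\ell=0$ of $|L|$ therefore has an image of dimension at most $1$,
contrary to (c).

So $S=T_r$. Over the smooth locus of $Y$, the map
$\Spec S\setminus\{0\}\to Y$ is a $\mathbb G_m$-torsor. Hence the singular
locus of $\Spec S$ has dimension at most $1$. If $r=0$ then $Y=\P^4$, so assume
$r\geq1$. Then $\Spec S$ is the complete intersection $f_1=\dots=f_r=0$ in
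$\mathbb A^{5+r}$. The equation $f_1$ is a form of degree at least $2$ in the
$x_j$ alone. So $\Spec S$ is singular along
\[
\Lambda=V(x_0,\dots,x_4)=\Spec\C[z_1,\dots,z_r]/(\bar f_2,\dots,\bar f_r),
\]
where $\bar f_i$ is obtained from $f_i$ by setting all the $x_j$ equal to $0$.
If $r\geq2$, the bound $\dim\Lambda\leq1$ forces $\bar f_2\neq0$. As $\bar f_2$
is a form of degree $m_2$ in $z_1$, it follows that $m_1$ divides $m_2$. So the
type is $\{2,4\}$, and $f_2$ contains $z_1^2$.

In every case, $B=\Proj A_r$ is a quadric, a cubic, a quartic or, after
completing the square, a double quadric. The $x_j$ have no common zero on $B$.
So $Y=\Proj A_r[z_r]$ is the cone over $B$, and the complement of its vertex is
a line bundle over $B$. As the singularities of $Y$ are isolated, $B$ is
smooth. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mori}]
Let $X\in|dL|$ be the special fiber of $\Xc$. It is a smooth Cartier divisor,
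so $Y$ is smooth along $X$. As $X$ is ample, $Y$ has isolated singularities,
and Theorem~\ref{th:main} applies. If $Y=\P^4$ we are done. Otherwise $X$
avoids the vertex of $Y=\Proj A_r[z_r]$, so its equation contains a pure power
of $z_r$, and $m_r$ divides $d$. As $d$ is prime, we get $d=m_r\in\{2,3\}$, and
$Y$ is the cone over a hypersurface $B$ of degree $d$. The equation of $X$ is
then $z_r=h$ with $h\in A_r$, so $X\cong B$.
\end{proof}

\begin{remark}\label{rem:open}
Let $Y$ be a log terminal degeneration of $\P^4$ with isolated singularities
which is not in the list of Theorem~\ref{th:main}. By the proofs above, its
minimal log discrepancy is smaller than $1/4$. Its section ring agrees up to
degree $4$ with a tower of type $\{3,4\}$ or $\{2,3,4\}$, and the last variable
is algebraic over the others. Some member of $|L|$ is mapped by $\varphi$ into
a curve. We cannot exclude this case because $A_r$ now has a generator of
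degree $3$. Condition $(*)$ may then fail, for instance when $\Proj A_r$
contains a coordinate plane $\P(1,1,3)$, and Proposition~\ref{prop:principal}
no longer applies.
\end{remark}

\begin{thebibliography}{GKKP11}

\bibitem[CL20]{CL20}
F.~Catanese and Y.~Lee.
\newblock Deformation of a generically finite map to a hypersurface embedding.
\newblock {\em J. Math. Pures Appl.}

\bibitem[DeV22]{DeV22}
K.~DeVleming.
\newblock Moduli of surfaces in $\P^3$.
\newblock {\em Compos. Math.}, 158, 2022.

\bibitem[DLT26]{DLT26}
K.~DeVleming, J.~Li, and S.~Torres.
\newblock Weighted projective degenerations of $\P^n$.
\newblock arXiv:2606.21660, 2026.

\bibitem[DS22]{DS22}
K.~DeVleming and D.~Stapleton.
\newblock Smooth limits of plane curves of prime degree and Markov numbers.
\newblock arXiv:2208.10595, 2022.

\bibitem[EKW04]{EKW04}
E.~J. Elizondo, K.~Kurano, and K.~Watanabe.
\newblock The total coordinate ring of a normal projective variety.
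\newblock {\em J. Algebra}, 276:625--637, 2004.

\bibitem[GKKP11]{GKKP11}
D.~Greb, S.~Kebekus, S.~J. Kov\'acs, and T.~Peternell.
\newblock Differential forms on log canonical spaces.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 114:87--169, 2011.

\bibitem[HP10]{HP10}
P.~Hacking and Y.~Prokhorov.
\newblock Smoothable del Pezzo surfaces with quotient singularities.
\newblock {\em Compos. Math.}, 146:169--192, 2010.

\bibitem[Hor75]{Hor75}
E.~Horikawa.
\newblock On deformations of quintic surfaces.
\newblock {\em Invent. Math.}, 31:43--85, 1975.

\bibitem[HP24]{HP24}
A.~H\"oring and T.~Peternell.
\newblock Klt degenerations of projective spaces.
\newblock Preprint, 2024.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem[KuM83]{KuM83}
A.~R. Kustin and M.~Miller.
\newblock Constructing big Gorenstein ideals from small ones.
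\newblock {\em J. Algebra}, 85:303--322, 1983.

\bibitem[LLLR21]{LLLR21}
R.~Lercier, Q.~Liu, E.~Lorenzo Garc\'ia, and C.~Ritzenthaler.
\newblock Reduction type of smooth plane quartics.
\newblock {\em Algebra Number Theory}, 15, 2021. arXiv:1803.05816.

\bibitem[Man91]{Man91}
M.~Manetti.
\newblock Normal degenerations of the complex projective plane.
\newblock {\em J. Reine Angew. Math.}, 419:89--118, 1991.

\bibitem[Mor75]{Mor75}
S.~Mori.
\newblock On a generalization of complete intersections.
\newblock {\em J. Math. Kyoto Univ.}, 15:619--646, 1975.

\bibitem[OS20]{OS20}
J.~C. Ottem and S.~Schreieder.
\newblock On deformations of quintic and septic hypersurfaces.
\newblock {\em J. Math. Pures Appl.}, 135:140--158, 2020.

\bibitem[PR04]{PR04}
S.~A. Papadakis and M.~Reid.
\newblock Kustin--Miller unprojection without complexes.
\newblock {\em J. Algebraic Geom.}, 13:563--577, 2004.

\bibitem[RS06]{RS06}
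G.~V. Ravindra and V.~Srinivas.
\newblock The Grothendieck--Lefschetz theorem for normal projective varieties.
\newblock {\em J. Algebraic Geom.}, 15:563--590, 2006.

\bibitem[Zha06]{Zha06}
Q.~Zhang.
\newblock Rational connectedness of log $\Q$-Fano varieties.
\newblock {\em J. Reine Angew. Math.}, 590:131--142, 2006.

\end{thebibliography}
\end{document}
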